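# Hamiltonian stationary Lagrangians in symplectic manifolds beyond rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce, Lee and Schoen proved that every *rigid* compact Hamiltonian stationary Lagrangian in $\mathbb C^n$ occurs, at small scales, in every compact symplectic manifold with a compatible metric. We replace rigidity by a strictly weaker topological condition. We verify this condition for an infinite family of embedded examples that are neither rigid nor limits of rigid ones. We also show that some condition is necessary: for every $n\ge7$ the theorem is false if rigidity is simply deleted. Finally, for $n\ge3$, every compatible metric has infinitely many stable Hamiltonian stationary tori in a single Hamiltonian isotopy class.

## 1. Introduction

Throughout, $(M^{2n},\omega)$ is a compact connected symplectic manifold with a compatible metric $g$. We write HSL for "Hamiltonian stationary Lagrangian". A *rigid motion* is an element of $U(n)\ltimes\mathbb C^n$.

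Let $L\subset\mathbb C^n$ be a compact, connected, embedded HSL with centre of mass $0$, and let $G\subset U(n)$ be its stabiliser. Functions on $L$ are taken modulo constants and normalised to have mean zero. The Jacobi operator $\mathcal L$ of the volume is self-adjoint and elliptic of order four. Its kernel splits orthogonally as
$$\ker\mathcal L=K\oplus V,$$
where $K$ consists of the restrictions of the Hamiltonians of rigid motions. One calls $L$ *rigid* if $V=0$, and *stable* if $\mathcal L\ge0$.

### Previous results

Theorem A of Joyce–Lee–Schoen [JLS] says that if $L$ is rigid, then for small $t>0$ there is an HSL in $M$ which is a small deformation of $tL$ in normal coordinates. It can be taken stable if $L$ is stable.

Butscher–Corvino [BC] and Lee [Lee] gave curvature criteria locating small product tori in Kähler manifolds. Legendre–Rollin [LR] proved a persistence theorem for rigid HSLs in closed Kähler manifolds. All these results start from a rigid model. To my knowledge, Theorem A is still the most general existence theorem valid for every $(M,\omega,g)$.

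### New results

Let $U$ be the unitary frame bundle of $M$. By [JLS, §3] there are Darboux charts $\Upsilon_u$, defined on a fixed ball and depending smoothly on $u\in U$, with $d\Upsilon_u|_0=u$ and $\Upsilon_{uA}=\Upsilon_u\circ A$ for $A\in U(n)$.

In the Weinstein neighbourhood of §2.1, the Lagrangians near $L$ are the graphs $L(a,f)$ of $a+df$, where $a$ is a harmonic 1-form. Put
$$L_{t,u}(a,f)=\Upsilon_u\big(t\,L(a,f)\big)\subset M,\qquad \|f\|=\|f\|_{C^{4,1/2}}.$$

For small $y\in V$ there is a unique small $w(y)\perp\ker\mathcal L$ such that the gradient of the Euclidean volume at $f=y+w(y)$ lies in $\ker\mathcal L$. Define
$$W(y)=\operatorname{Vol}L(0,y+w(y)).$$

**Definition.** $L$ is *isolated* if every HSL $L(0,f)$ with $\|f\|$ small is the image of $L$ under a rigid motion. By Corollary 2.3, this is equivalent to $0$ being an isolated critical point of $W$. An isolated $L$ is *essential* if the Conley index of $0$ for the flow of $-\nabla W$ is not contractible.

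A rigid $L$ is isolated and essential, with index $S^0$. More generally, an isolated $L$ is essential whenever $\deg(\nabla W,0)\ne0$, since this degree is the reduced Euler characteristic of the index. This covers every isolated $L$ for which $0$ is a local extremum of $W$, in particular every isolated local minimiser of volume.

**Theorem 1.** *Let $L$ be isolated and essential. For every $(M,\omega,g)$ and $\delta>0$ there is $t_0>0$ such that the following hold for all $0<t<t_0$ and $|a|<t_0$.*

*(a) There are $u\in U$ and a smooth $f$ with $\|f\|<\delta$ such that $L_{t,u}(a,f)$ is Hamiltonian stationary.*

*(b) If $L$ is stable and $0$ is a local minimum of $W$, this HSL can be chosen to minimise volume among its small Hamiltonian deformations. In particular it is then stable.*

*(c) If $0$ is a local extremum of $W$ and $a=0$, there are at least $\operatorname{cat}(U/G)$ distinct HSLs as in (a).*

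Here the Lusternik–Schnirelmann category of a point is $1$. The case $V=0$, $a=0$ contains Theorem A. In that case, (c) is implicit in [JLS, §7].

The next theorem shows that Theorem 1 cannot be obtained by perturbing the model and applying Theorem A. Let
$$N_q=\{XA:\ X\in\mathbb R^{q\times2},\ X^TX=I,\ A\in U(2)\}\subset\mathbb C^{q\times2}=\mathbb C^{2q}.$$

**Theorem 2.** *Let $q=\ell(\ell+1)$ with $\ell\ge2$ even. Then $N_q$ is an HSL with $\dim V=2\ell+1$, so it is not rigid. It is isolated and essential, and $0$ is a strict local maximum of $W$. Every HSL near $N_q$ is obtained from it by a rigid motion and a dilation, so none of them is rigid. Moreover, $N_6$ is stable, although it is not a local minimiser.*

Rigidity cannot simply be omitted, even if non-Hamiltonian deformations of the model are allowed.

**Theorem 3.** *Let $M$ be a compact Kähler manifold of complex dimension $n\ge7$. Arbitrarily $C^\infty$-close to its metric there is a cohomologous Kähler metric with the following property. There are a compact, connected, embedded HSL $L\subset\mathbb C^n$ and $\delta>0$ such that no $L_{t,u}(a,f)$ with $0<t<\delta$, $u\in U$ and $|a|+\|f\|<\delta$ is Hamiltonian stationary.*

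The uniformity in $a$ in Theorem 1 also strengthens the torus case of [JLS, Corollary B].

**Corollary 4.** *If $n\ge3$, every $(M,\omega,g)$ has a Hamiltonian isotopy class containing infinitely many embedded, locally volume minimising HSL tori.*

Thus the set that [JLS, Question 7.1] proposes to count is infinite, in some class, for every metric when $n\ge3$.

These results are not a complete characterisation. I do not decide the case of isolated models with contractible index, and I do not claim that every non-isolated model fails.

Reduction over the frame bundle is the idea of [JLS]. The continuation argument uses Conley's theory [Co].

## 2. Finite-dimensional reduction

In this section $L$ need not be isolated. All constructions converge to their Euclidean counterparts as $t\to0$, uniformly in $u$. Smallness conditions on $a$, $f$ and $y$ can therefore be chosen to depend only on $L$. Only the bound on $t$ depends on $M$.

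### 2.1 A canonical Weinstein neighbourhood

Let $B$ be the second fundamental form of $L$, and let $\lambda=\frac12\langle Jz,dz\rangle$ be the Liouville form. Under the map $TL\to\mathbb C^n$, $(x,v)\mapsto x+Jv$, the form $\lambda$ pulls back to
$$\lambda|_L+\tfrac12d\langle x,v\rangle-\big\langle v+\tfrac12JB(v,v),\,dx\big\rangle .$$
This uses the symmetry of $\langle B(\cdot,\cdot),J\,\cdot\rangle$. Hence
$$(x,\xi)\longmapsto x+Jv,\qquad\text{where } \xi^\sharp=v+\tfrac12JB(v,v),\tag{2.1}$$
is a symplectic embedding near the zero section of $T^*L$. It is $G$-equivariant and analytic in $\xi$. The Liouville class of $L(a,f)$ is $[\lambda|_L]-[a]$.

Write $\iota_{a,f}:L\to L(a,f)$ for the graph map. We fix signs so that a graph moving under a Hamiltonian $\mathsf H$ satisfies the Hamilton–Jacobi equation
$$\dot a=0,\qquad \dot f=\mathsf H\circ\iota_{a,f}\quad\text{modulo constants}.\tag{2.2}$$

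### 2.2 Changes of frame

The metrics $g_{t,u}=t^{-2}(\Upsilon_u\circ t)^*g$ extend smoothly across $t=0$, where they equal the Euclidean metric.

Fix a unitary connection. Let $\sigma_u(b)$ be the parallel transport of $u$ along $s\mapsto\Upsilon_u(sb)$, $0\le s\le1$. For a rigid motion $k(z)=Az+b$, put
$$u*_tk=\sigma_u(tb)A,\qquad \Theta_{t,u,k}(z)=t^{-1}\Upsilon_u^{-1}\Upsilon_{u*_tk}(tz).$$
The smooth map $(b,z)\mapsto\Upsilon_u^{-1}\Upsilon_{\sigma_u(b)}(z)$ equals $z$ when $b=0$ and equals $b$ when $z=0$. Hence $\Theta$ extends smoothly across $t=0$, with $\Theta_{0,u,k}=k$. It is symplectic, and
$$\Theta_{t,u,k}^*\,g_{t,u}=g_{t,u*_tk}.\tag{2.3}$$

For $x\in\mathfrak u(n)\oplus\mathbb C^n$, let $\mathsf H_{t,u,x}$ be the Hamiltonian of $\frac d{ds}|_{s=0}\Theta_{t,u,\exp sx}$. Choose an $\operatorname{Ad}G$-invariant complement $\mathfrak m$ to $\operatorname{Lie}G$. A Hamiltonian is constant on $L$ exactly when its flow preserves $L$. Therefore
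$$\mathfrak m\to K,\qquad x\mapsto \mathsf H_{0,u,x}|_L,\qquad\text{is an isomorphism.}\tag{2.4}$$

### 2.3 The reduced function

Let $\mathcal V(t,u,a,f)=\operatorname{Vol}_{g_{t,u}}L(a,f)$, and let $P(t,u,a,f)$ be its gradient in $f$ for the fixed $L^2$ product of $L$. Then $P$ is a quasilinear elliptic operator. It is smooth as a map $C^{4,1/2}\to C^{0,1/2}$ and smooth in the parameters. At $(t,a,f)=0$ it vanishes and has linearisation $\mathcal L$.

Apply the implicit function theorem, using compactness of $U$. For small $t$, $a$ and $y\in V$, there is a unique small
$$f=f_{t,u,a}(y)=y+w,\qquad w\perp K\oplus V,\qquad\text{with } P(t,u,a,f)\in K\oplus V.$$
It depends smoothly on $(t,u,a,y)$, and it is a smooth function on $L$ by Schauder theory. Put
$$F_{t,a}(u,y)=\mathcal V\big(t,u,a,f_{t,u,a}(y)\big).$$
All derivatives of $w$ in the parameters are orthogonal to $P$. Thus
$$\nabla_yF=\operatorname{pr}_VP,\qquad d_uF=d_u\mathcal V.\tag{2.5}$$

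At $t=0$ nothing depends on $u$. We write $W(a,y)=F_{0,a}(u,y)$, so that $W(y)=W(0,y)$. By (2.1), the Euclidean volume density extends holomorphically in $(\xi,\nabla\xi)$ near zero, smoothly in the base point. The analytic implicit function theorem then shows that $W(a,y)$ is real analytic.

**Lemma 2.1.** *For small $t,a,y$, including $t=0$, the point $(u,y)$ is critical for $F_{t,a}$ if and only if $P(t,u,a,f_{t,u,a}(y))=0$.*

*Proof.* Equations (2.2), (2.3) and (2.5) give
$$\frac d{ds}\Big|_{s=0}F_{t,a}(u*_t\exp sx,\,y)=\langle P,\ \mathsf H_{t,u,x}\circ\iota_{a,f}\rangle.\tag{2.6}$$
At a critical point, (2.5) gives $P\in K$. The map $x\mapsto\operatorname{pr}_K(\mathsf H_{t,u,x}\circ\iota_{a,f})$ is close to (2.4), so it is onto $K$. Now (2.6) gives $P=0$.

The converse follows from (2.5) and (2.6). For $t\ne0$ the curves in (2.6) realise every tangent vector to $U$, and for $t=0$ the function $F$ is independent of $u$. ∎

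For small $x\in\mathfrak m$ and small smooth $f$, define $f^x$ by
$$\Theta_{t,u,\exp x}^{-1}L(a,f)=L(a,f^x).$$
For $t>0$ this means $L_{t,u}(a,f)=L_{t,u*_t\exp x}(a,f^x)$.

**Lemma 2.2.** *There is a ball $O\subset\mathfrak m$ about $0$ such that the following hold when $t,a,a',f,f'$ are small.*

*(i) Exactly one $x\in O$ satisfies $f^x\perp K$. It depends continuously on the data, and is $C^1$ along smooth families. Both $x$ and $\|f^x\|$ tend to zero with $(t,a,f)$.*

*(ii) Suppose $\Theta_{t,u,k}L(a',f')=L(a,f)$, with $k$ in a fixed compact set. Then $a'\in G\cdot a$. If also $f,f'\perp K$, then $k\in G$ and $f'=f\circ k$.*

*Proof.* (i) By (2.2), the map $x\mapsto\operatorname{pr}_Kf^x$ is $C^1$, and its derivative is continuous in all the data. At $(t,a,f,x)=0$ this derivative is minus the isomorphism (2.4). Apply the implicit function theorem.

(ii) As the data tend to zero, any limit of the motions $k$ preserves $L$. For small data we can therefore write $k=\exp(x)\gamma$ with $x\in O$ and $\gamma\in G$. Since $\Theta_{t,u,k}=\Theta_{t,u,\exp x}\circ\gamma$, we obtain
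$$L(a,f^x)=L(\gamma_*a',\,f'\circ\gamma^{-1}).$$
Thus $a=\gamma_*a'$. If $f,f'\perp K$, uniqueness in (i) gives $x=0$. ∎

Part (ii) applies whenever $L_{t,u}(a,f)=L_{t,u'}(a',f')$. Indeed, the base points of $u$ and $u'$ are then $O(t)$ apart, so $u'=u*_tk$ with $k$ bounded.

**Corollary 2.3.** *$L$ is isolated if and only if $0$ is an isolated critical point of $W$.*

*Proof.* Take $t=a=0$. By Lemmas 2.1 and 2.2(i), the HSLs $L(0,f)$ with $f$ small are, up to rigid motions, exactly the $L(0,y+w(y))$ with $y$ a small critical point of $W$. By Lemma 2.2(ii), such a Lagrangian is congruent to $L$ only if $y=0$. ∎

## 3. Existence

### Proof of Theorem 1

Choose a closed ball $D\subset V$ about $0$ containing no other critical point of $W$. Take it so small that $\|f_{t,u,a}(y)\|<\delta$ on $D$ for small $t$ and $a$.

**(a)** We use three standard properties of the Conley index [Co]:

- An isolating neighbourhood remains isolating, with the same index, under small perturbations of the flow.
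- The index of a product is the smash product of the indices.
- The empty invariant set has contractible index.

Let $h$ be the index of $0$ for $-\nabla W$. A complete gradient trajectory in $D$ tends to $0$ in both time directions, so it is constant. Hence, for a product metric, $U\times D$ is an isolating neighbourhood for $-\nabla F_{0,0}=(0,-\nabla W)$. Its index is $U_+\wedge h$. This has $h$ as a retract, so it is not contractible.

For small $(t,a)$, the flow of $-\nabla F_{t,a}$ therefore has a nonempty compact invariant set in $U\times D$. Such a set contains a critical point. Lemma 2.1 proves (a).

**(b)** Shrink $D$ so that $W>W(0)$ on $D\setminus\{0\}$. For small $(t,a)$, the minimum of $F_{t,a}$ on $U\times D$ is then attained at an interior point $(u,y)$. Let $L'$ be the corresponding HSL.

Stability and ellipticity give $\langle\mathcal Lw,w\rangle\ge c\|w\|_{H^2}^2$ for $w\perp K\oplus V$. The Hessian of $\mathcal V$ in $f$ is the integral of a quadratic form in $(\nabla w,\nabla^2w)$, whose coefficients converge uniformly as $(t,a,f)\to0$. So $\mathcal V$ is convex in the $w$ directions near zero.

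By Lemma 2.2(i), a small Hamiltonian deformation of $L'$ has the form $L_{t,u'}(a,y'+w')$ with $y'\in D$ and $w'$ small. Convexity gives
$$\mathcal V(t,u',a,y'+w')\ge F_{t,a}(u',y')\ge F_{t,a}(u,y).$$

**(c)** Changing the signs of $F$ and $W$ if necessary, assume $W>W(0)$ on $D\setminus\{0\}$. For small $e>0$, the set $D_e=\{y\in D:W(y)\le W(0)+e\}$ is a compact $G$-invariant domain, and $\nabla W$ points outwards along its boundary.

The function $F_{t,0}$ descends to $U\times_GD_e$. For small $t$ its gradient still points outwards along the boundary. By Lusternik–Schnirelmann theory it has at least $\operatorname{cat}(U\times_GD_e)$ critical points. This number is at least $\operatorname{cat}(U/G)$, because $U/G$ is a retract. Distinct critical points give distinct submanifolds by Lemma 2.2(ii). ∎

### Proof of Corollary 4

Chekanov–Schlenk [CS, Theorem 1.1] prove the following. Suppose two product tori have area vectors $(A_i)$ with the same minimum, the same multiplicity of the minimum, and the same group generated by the numbers $A_i-\min A$. Then they are Hamiltonian isotopic inside the ball whose capacity is the larger of the two values of $\sum A_i+\min A$. Such isotopies were applied to volume minimisation by Viterbo and by Iriyeh–Ono; see [IO].

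Let $L$ be the product of $n$ unit circles. It is rigid and stable [Oh]. Put $b_j=(\sqrt2-1)^j$, and let $T_j$ be the product torus with squared radii $(1+b_j,1+b_{j+1},1,\dots,1)$.

Since $\sqrt2-1$ is a unit, $\mathbb Zb_j+\mathbb Zb_{j+1}=\mathbb Z[\sqrt2]$. As $n\ge3$, all the $T_j$ are Hamiltonian isotopic inside one fixed ball. By (2.1), $T_j=L(a_j,0)$, where
$$a_j=-\tfrac12(b_j\,d\theta_1+b_{j+1}\,d\theta_2)\longrightarrow0.$$

Fix a small $t$. For all large $j$, Theorem 1(b) gives a local minimiser $L_{t,u_j}(a_j,f_j)$. Since $U$ is connected, it is Hamiltonian isotopic to $\Upsilon_{u_0}(tT_j)$ for a fixed frame $u_0$. Thus all these tori lie in one Hamiltonian isotopy class. The orbits of $G$ on $H^1(L;\mathbb R)$ are finite, so infinitely many of the tori are distinct by Lemma 2.2(ii). ∎

## 4. Proof of Theorem 2

### 4.1 The Jacobi operator

The manifold $N=N_q$ is the orbit of $E=\binom I0$ under $SO(q)\times U(2)$. Its tangent space at $E$ is $\mathfrak u(2)\oplus\mathbb R^{(q-2)\times2}$, which is Lagrangian.

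The Lagrangian angle at $Z=XA$ is $\theta=q\arg\det A+\text{const}$. So $\nabla\theta=q\,iZ$ is a Killing field and $H=J\nabla\theta=-qZ$. In particular $N$ is Hamiltonian stationary.

Since $N$ lies in a sphere, $\langle B(\cdot,\cdot),H\rangle=q\langle\cdot,\cdot\rangle$. Oh's second variation formula ([Oh], [JLS, §2.2]) becomes
$$\mathcal L=\Delta^2-2q\Delta-q^2\partial_{iZ}^2,\qquad \Delta\ge0.$$
If $\Delta f=\Lambda f$ and $\partial_{iZ}f=ikf$, then
$$\mathcal Lf=\big((\Lambda-q)^2+q^2(k^2-1)\big)f.$$
This eigenvalue is nonpositive only if $k=\pm1$ and $\Lambda=q$, or if $k=0$ and $\Lambda\le2q$.

Let $\mathrm{St}=\{X\in\mathbb R^{q\times 2}:X^TX=I\}$. Functions on $N$ are the functions on $\mathrm{St}\times U(2)$ invariant under $(X,A)\mapsto(Xo^{-1},oA)$ for $o\in O(2)$. By Gelbart [Ge],
$$L^2(\mathrm{St})=\bigoplus_{\nu_1\ge\nu_2\ge0}E_\nu\otimes F_\nu,$$
where $E_\nu$ and $F_\nu$ are the irreducible modules of $SO(q)$ and $GL_2$ with highest weight $\nu$. This summand is represented by polynomials in $X$ of degree $|\nu|=\nu_1+\nu_2$. The $SO(2)$-weights $\mu$ of $F_\nu$ satisfy $|\mu|\le\nu_1-\nu_2$.

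Label the representations of $U(2)$ by their central weight $k$ and dimension $j+1$. Invariance under $-I$ gives $j\equiv k\equiv|\nu|\pmod2$. From the description of $T_EN$, the Laplacian is the $SO(q)$ Casimir, minus the $SO(2)$ Casimir, plus the $U(2)$ Casimir. Hence
$$\begin{aligned}\Lambda&=\nu_1(\nu_1+q-2)+\nu_2(\nu_2+q-4)-\mu^2+\tfrac12\big(k^2+j(j+2)\big)\\&\ge(q-2)|\nu|+\tfrac12\big(k^2+j(j+2)\big).\end{aligned}$$
As $q\ge6$, only three cases can give a nonpositive eigenvalue of $\mathcal L$.

1. **$k=\pm1$.** Then $|\nu|=j=1$. The invariant functions are linear in $Z$ or $\bar Z$, so they lie in $K\otimes\mathbb C$.

2. **$k=0$, $|\nu|=2$.** Then $j\in\{0,2\}$, so the function is quadratic in $X$ and linear in each of $A$ and $\bar A$. The $O(2)$-invariants are generated by inner products. Here they are spanned by $Z_{ai}\bar Z_{bl}$ and $(XX^T)_{ab}=(ZZ^*)_{ab}$. These also lie in $K\otimes\mathbb C$.

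3. **$k=0$, $\nu=0$.** These are the functions invariant under $\Gamma=O(q)\times U(1)$, that is, the functions on $N/\Gamma=\mathbb{RP}^2$. A spherical harmonic of even degree $l$ has $j=2l$ and $\Lambda=2l(l+1)$.

The space $K$ involves only $j\le2$. Therefore $V$ is the space of spherical harmonics of degree $\ell$ in case 3. The negative eigenspaces correspond to even $l$ with $0<l<\ell$, so $N_6$ is stable.

### 4.2 The volume of invariant graphs

The group $\Gamma$ fixes $V$ pointwise. By uniqueness, $y+w(y)$ is $\Gamma$-invariant. It therefore suffices to compute the volume of invariant graphs.

Let $f$ be invariant. Its gradient at $XA$ is $X\,iD\,A$, with $D$ real, symmetric and traceless. For $v=X\,ib\,A$ with $b$ real symmetric, the curve $Xe^{isb}A$ gives $B(v,v)=-Xb^2A$. Thus (2.1) reads $D=b-\frac12b^2$, and
$$\iota_{0,f}(XA)=XY,\qquad Y=(I-2D)^{1/2}A.$$

Identify complex symmetric matrices with $\mathbb C^3$ by
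$$\zeta\longleftrightarrow\begin{pmatrix}\zeta_1+i\zeta_2&i\zeta_3\\ i\zeta_3&\zeta_1-i\zeta_2\end{pmatrix}.$$
The determinant is $\zeta\cdot\zeta$, and $U(2)$ acts by congruence through $U(1)\times SO(3)$. Write $A^TA=e^{i\varphi}x$ with $x\in S^2$, and regard $\phi=2f$ as an even function on the unit sphere. Then
$$\zeta:=Y^TY=e^{i\varphi}(x+i\nabla\phi).\tag{4.1}$$
By equivariance it suffices to check this at $A=I$. There, write $D=\begin{pmatrix}D_2&D_3\\D_3&-D_2\end{pmatrix}$. Differentiating $f$ along $A=e^{isb}$ shows that $(D_2,D_3)=\nabla^{S^2}f$. Since $Y^TY=I-2D$, (4.1) follows.

The volume form of a Lagrangian is $|\Omega|$, where $\Omega$ is the standard holomorphic volume form. At $X=E$, write $dX=\binom\varrho\beta$ with $\varrho\in\mathfrak{so}(2)$. Then
$$d(XY)\,Y^{-1}=\binom{\varrho+dY\,Y^{-1}}{\beta},\qquad d(Y^TY)=2Y^T\operatorname{sym}(dY\,Y^{-1})\,Y.$$
Right multiplication by $Y$ has determinant $(\det Y)^q$. Congruence by $Y$ on symmetric matrices has determinant $(\det Y)^3$. So, on the product of $\mathrm{St}$ with a three-parameter family of matrices $Y$,
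$$|\Omega|=c\,|\zeta\cdot\zeta|^{(q-3)/2}\,d\mathrm{vol}_{\mathrm{St}}\,|d\zeta_1\wedge d\zeta_2\wedge d\zeta_3|.$$
Here and below, $c$ denotes a positive constant independent of $f$.

On $S^2$ put $\xi=\nabla\phi$, $s=|\xi|^2$, $S=\nabla^2\phi$, $\tau=\operatorname{tr}S$ and $\kappa=\det S$. By (4.1), $|\zeta\cdot\zeta|=1-s$. Up to a phase, the Jacobian of (4.1) is
$$\det\begin{pmatrix}1&i\xi^T\\-i\xi&I+iS\end{pmatrix}=1-s-\kappa+i\big((1-s)\tau+S(\xi,\xi)\big).$$
Therefore
$$\operatorname{Vol}N(0,f)=c\int_{S^2}(1-s)^{\frac{q-1}2}\left[\Big(1-\frac{\kappa}{1-s}\Big)^2+\Big(\tau+\frac{S(\xi,\xi)}{1-s}\Big)^2\right]^{1/2}.\tag{4.2}$$

### 4.3 The quartic term

The functional (4.2) is even in $f$. Hence $w(-y)=-w(y)$, and so $w(y)=O(|y|^3)$. Expanding (4.2) gives
$$W(y)=W(0)+c\int_{S^2} Q_4+O(|y|^6),$$
where $Q_4$ is evaluated at $\phi=2y$ and
$$Q_4=\tfrac{q-3}2\kappa s+\tau S(\xi,\xi)+\tfrac12\tau^2\kappa-\tfrac18\tau^4-\tfrac{q-1}4s\tau^2+\tfrac{(q-1)(q-3)}8s^2.$$

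For $y\in V$ we have $\tau=-q\phi$. Put $I_1=\int\phi^4$ and $I_2=\int s^2$. We integrate by parts, using $\nabla s=2S\xi$, the identity $\tau S-S^2=\kappa I$, and Bochner's identity $2\kappa=s+\operatorname{div}(\tau\xi-S\xi)$. This gives
$$\int\phi^2s=\frac q3I_1,\qquad \int\phi\,S(\xi,\xi)=\frac{q^2}6I_1-\frac12I_2,$$
$$\int\kappa s=\frac14I_2,\qquad 2\int\phi^2\kappa=\Big(q^2+\frac q3\Big)I_1-I_2.$$
Since $4\kappa\le\tau^2$, the last identity implies $I_2\ge(q^2/2+q/3)I_1$. Substituting,
$$\int Q_4=\frac{q^4}{24}I_1-\frac{q(q-1)}8I_2\le-\frac{q^2(q-2)(q+1)}{48}\int\phi^4.$$

The quartic term is thus negative definite, so $y\cdot\nabla W(y)<0$ for small $y\ne0$. Hence $0$ is an isolated critical point and a strict local maximum, with Conley index $S^{2\ell+1}$.

Finally, $b_1(N)\le b_1(SO(q)\times U(2))=1$, and the Liouville class is nonzero on a Hopf circle. Any Lagrangian near $N$ therefore becomes an exact graph after a dilation by a factor close to $1$. If it is Hamiltonian stationary, this dilate is congruent to $N$, because $N$ is isolated. ∎

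## 5. Proof of Theorem 3

We construct a family of HSLs in one Hamiltonian class. We then show that, for a suitable member and a generic Kähler metric, the curvature correction to the volume has no critical point at that member.

### 5.1 The curvature term

Let $\mathcal P$ be the space of real polynomials of bidegree $(2,2)$ on $\mathbb C^n$. Write $(\nabla^2\Phi)^-$ for the $J$-anti-invariant part of the Hessian. For a compact Lagrangian $L$, define $m_L\in\mathcal P^*$ by
$$m_L(\Phi)=\int_L\operatorname{tr}_{TL}(\nabla^2\Phi)^-.$$
This is $U(n)$-equivariant in $L$. The trace of the $J$-invariant part over a Lagrangian plane is half the ambient Laplacian. Hence, for harmonic $\Phi$,
$$m_L(\Phi)=\int_L\operatorname{tr}_{TL}\nabla^2\Phi=-\int_L\langle H,\nabla\Phi\rangle.\tag{5.1}$$

For a Kähler metric, let $\Phi_u=\sum R_{i\bar jk\bar l}z^i\bar z^jz^k\bar z^l$ be the curvature polynomial in the frame $u$. By [Lee, Proposition 2.3], the charts can be chosen so that
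$$\Upsilon_u^*g=g_0+\tfrac12\operatorname{Re}\sum R_{i\bar jk\bar l}z^iz^k\,d\bar z^jd\bar z^l+O(|z|^3).$$
We use these charts. Theorem 3 does not depend on this choice, because rescaled changes of chart converge smoothly to the identity.

The quadratic term is a constant multiple of $(\nabla^2\Phi_u)^-$, and $f_{t,u,a}(y)-f_{0,u,a}(y)=O(t^2)$. The Euclidean volume is stationary in the $w$ directions at $f_{0,u,a}(y)$. Therefore, in $C^1$ with respect to $(u,a,y)$,
$$F_{t,a}(u,y)=W(a,y)+c_0t^2\,m_{a,y}(\Phi_u)+O(t^3).\tag{5.2}$$
Here $c_0\neq0$ is universal and $m_{a,y}=m_{L(a,f_{0,u,a}(y))}$.

### 5.2 An embedded family

**Proposition 5.1.** *For $n\ge7$ there is a smooth family of compact, connected, embedded HSLs $L_{\epsilon,s}=-L_{\epsilon,s}\subset\mathbb C^n$, defined for small $\epsilon>0$ and $|s|<1$, with these properties.*

*(i) The Liouville class of $rL_{\epsilon,s}$ is independent of $s$. As a function of $(r,\epsilon)$, it is a local homeomorphism to $H^1(L_{\epsilon,s};\mathbb R)$.*

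*(ii) The vector $\frac d{ds}|_{s=0}\,m_{L_{\epsilon,s}}$ is not tangent to the $U(n)$-orbit of $m_{L_{\epsilon,0}}$.*

The construction is a twisted product of minimal Legendrians, in the manner of Castro–Li–Urbano [CLU]. One factor deforms the $SU(2)$-orbit studied by Ohnita [On].

*Proof.* **Step 1: minimal Legendrians.** On $\mathbb R^8$, with complex coordinates $x_0,\dots,x_3$, consider the cones
$$C_s=\{(e^sb_1^3,\ \sqrt3\,b_1^2b_2,\ \sqrt3\,b_1b_2^2,\ e^{-s}b_2^3):\ b_1,b_2\in\mathbb C\}.$$
They are smooth away from $0$, and they are complex, hence minimal. The form $dx_0\wedge dx_3-dx_1\wedge dx_2$ vanishes on them. Its real part is the Kähler form of the orthogonal complex structure
$$Jx=(-\bar x_3,\bar x_2,-\bar x_1,\bar x_0).$$

From now on identify $(\mathbb R^8,J)$ with $\mathbb C^4$. The links $\Sigma_s\cong S^3/\mathbb Z_3$ are then embedded minimal Legendrians, and $C_s$ has constant Lagrangian angle. We have $-\Sigma_s=\Sigma_s$. The substitution $(b_1,b_2)\mapsto(-\bar b_2,\bar b_1)$ shows that $J\Sigma_0=\Sigma_0$.

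The form $\mu=|x_0|^2-|x_3|^2$ satisfies $\mu\circ J=-\mu$. So $\mu=\operatorname{Re}Q$ for a $J$-holomorphic quadratic form $Q$. The cones move with velocity $\frac12\nabla\mu$. This field is not everywhere tangent to $C_0$, since it does not preserve the equation $\sqrt3x_0x_2=x_1^2$. Minimality therefore gives
$$\frac d{ds}\Big|_{s=0}\int_{\Sigma_s}\mu=\frac12\int_{\Sigma_0}|(\nabla\mu)^\perp|^2>0.\tag{5.3}$$

**Step 2: small loops in $\mathbb{CP}^1$.** Put $q=n-4\ge3$. For $(z_1,z_2)\in S^3$ with $z_1z_2\ne0$, let $h=|z_1|^2$ and $\zeta=\log(z_1/z_2)=\rho+i\psi$. Then $h_\rho=2h(1-h)$, and the quotient metric on $\mathbb{CP}^1$ is $dl^2=h(1-h)|d\zeta|^2$. Set
$$\chi=h^{3/2}(1-h)^{(q-1)/2},\qquad p=h^2(1-h)^{q/2}.$$

For small $e$, define $\eta(e,\rho_0)$ near $\rho_0$ by $h(\eta)-h(\rho_0)=e\,p(\eta)$. Differentiating at $e=0$ gives
$$\eta_e=\frac p{h_\rho}>0,\qquad \eta_{ee}=\frac d{dh}\Big(\frac{p^2}{h_\rho}\Big)=\frac12\frac{d(\chi^2)}{dh}.$$
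Consider the curve
$$\rho(\alpha)=\eta(\epsilon\cos\alpha,\rho_0),\qquad \psi(\alpha)=\epsilon\int_0^\alpha\eta_e(\epsilon\cos\alpha',\rho_0)\cos\alpha'\,d\alpha'.$$
It satisfies $d\zeta=\epsilon\,\eta_e\,ie^{i\alpha}d\alpha$.

The function $\epsilon^{-2}\psi(2\pi)$ is smooth in $(\epsilon,\rho_0)$. At $\epsilon=0$ it equals $\pi\eta_{ee}(0,\rho_0)$, which has a simple zero where $h=3/(q+2)$. The implicit function theorem gives $\rho_0(\epsilon)$ for which the curve closes up.

The resulting loop $\gamma_\epsilon$ is smooth and embedded for small $\epsilon$. In the metric $dl^2$ it is asymptotic to a round circle of radius $\epsilon\chi/2$. The area of the disc $D_\epsilon$ that it bounds is $\epsilon^2$ times a smooth function which is positive at $0$. This area is therefore strictly increasing for small $\epsilon>0$.

Let a dot denote differentiation with respect to $|d\zeta|$, so $\dot\rho=-\sin\alpha$ and $\dot\psi=\cos\alpha$. Differentiating $\epsilon p\cos\alpha=h-h(\rho_0)$ gives
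$$p_\rho\cos\alpha+p\dot\alpha=h_\rho/\epsilon.\tag{5.4}$$

**Step 3: the Lagrangians.** Let $T_\epsilon\subset S^3$ be the Hopf torus over $\gamma_\epsilon$, and put
$$L_{\epsilon,s}=\{(z_1\sigma,z_2\tau):\ (z_1,z_2)\in T_\epsilon,\ \sigma\in\Sigma_s,\ \tau\in S^{q-1}\subset\mathbb R^q\}\subset\mathbb C^4\times\mathbb C^q.$$
The Liouville form pulls back to that of $T_\epsilon$, which is closed. So $L_{\epsilon,s}$ is Lagrangian. Parametrise $T_\epsilon$ locally as $e^{i\varphi}$ times a horizontal lift of $\gamma_\epsilon$. The induced metric is
$$d\varphi^2+dl^2+h\,g_{\Sigma_s}+(1-h)\,g_{S^{q-1}},$$
with volume factor $\chi$.

This immersion embeds $(T_\epsilon\times\Sigma_s\times S^{q-1})/\{\pm1\}$. Suppose two points have the same image. After an overall sign change they have the same $z_2$ and $\tau$. Their $z_1$ coordinates then differ by a factor $e^{i\vartheta}$ with $\vartheta=O(\epsilon)$. The Hopf field is nowhere tangent to the compact embedded $\Sigma_s$. So $e^{i\vartheta}\Sigma_s\cap\Sigma_s=\emptyset$ for small $\vartheta\ne0$, uniformly in $|s|\le1$. Hence $\vartheta=0$.

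Since $q\ge3$, we have $H^1(L_{\epsilon,s};\mathbb R)=H^1(T_\epsilon;\mathbb R)$. The Liouville periods of $rT_\epsilon$ are $\pi r^2$ and $r^2\operatorname{Area}(D_\epsilon)$. This proves (i).

Up to a constant, the Lagrangian angle is the argument of $z_1^4z_2^q\,d\zeta\wedge d\varphi$. Along a horizontal lift, $d\arg z_1=(1-h)d\psi$ and $d\arg z_2=-h\,d\psi$. Thus $\theta=n\varphi+\beta(l)$, where
$$\dot\beta=\big(4(1-h)-qh\big)\cos\alpha+\dot\alpha=\frac{p_\rho}p\cos\alpha+\dot\alpha.$$
By (5.4), $\chi\,d\beta/dl=2/\epsilon$. Hence $\theta$ is harmonic, and $L_{\epsilon,s}$ is Hamiltonian stationary.

**Step 4: proof of (ii).** For $b\in\mathbb C$ and $(z',z'')\in\mathbb C^4\times\mathbb C^q$, put
$$\Phi=\operatorname{Re}\big(b\,Q(z')\,\overline{z''\cdot z''}\big).$$
This is a harmonic element of $\mathcal P$. At $(z_1\sigma,z_2\tau)$ it equals $\operatorname{Re}(b\,Q(\sigma)Y)$, where $Y=z_1^2\bar z_2^2$. The function $Y$ is a Laplace eigenfunction on $\mathbb{CP}^1$ with eigenvalue $24$.

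We have $H=J\nabla\theta=-nz+\beta'(l)\,\mathbf n$, where $\mathbf n=J\partial_l$. So (5.1) gives
$$m_{L_{\epsilon,s}}(\Phi)=c\operatorname{Re}\Big(b\,k_\epsilon\int_{\Sigma_s}Q\Big),\qquad k_\epsilon=4n\oint_{\gamma_\epsilon} Y\chi\,dl-\frac2\epsilon\oint_{\gamma_\epsilon}\partial_{\mathbf n}Y\,dl,$$
with $c>0$ constant.

The first term of $k_\epsilon$ has modulus $(4n+o(1))\pi\epsilon\chi^2|Y|$, where $\chi$ and $Y$ are evaluated at the limit point of the loops. By the divergence theorem, the second has modulus
$$\frac{48}\epsilon\Big|\int_{D_\epsilon}Y\Big|=(12+o(1))\pi\epsilon\chi^2|Y|.$$
So $k_\epsilon\ne0$ for small $\epsilon$. Take $b=1/k_\epsilon$. Then (5.3) gives $\frac d{ds}|_{s=0}\,m_{L_{\epsilon,s}}(\Phi)>0$.

Under the circle $\operatorname{diag}(e^{i\vartheta}I_4,I_q)$, the polynomial $\Phi$ has weights $\pm2$, and $\mathfrak u(n)$ has weights $0,\pm1$. So for $x\in\mathfrak u(n)$, no weight of $x\cdot\Phi$ is divisible by $4$. But $L_{\epsilon,0}$ is invariant under the element $\vartheta=\pi/2$, so $m_{L_{\epsilon,0}}(x\cdot\Phi)=0$. Every tangent vector to the orbit thus annihilates $\Phi$, and (ii) follows. ∎

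### 5.3 Two genericity lemmas

The first lemma lets us avoid computing the kernel of the Jacobi operator of $L_{\epsilon,s}$.

**Lemma 5.2.** *Let $W(a,y)$ be real analytic near the origin. For a dense set of small $a^*$, the following holds. Every $C^1$ curve $y(s)$ of small critical points of $W(a^*,\cdot)$ has a parameter subinterval on which*
$$(a_j,y_j)\to(a^*,y(s)),\quad c_j\in\mathbb R,\quad c_j\nabla_yW(a_j,y_j)\to v\qquad\Longrightarrow\qquad v\perp y'(s).$$

*Proof.* Restrict $W$ to a small box, so that it is definable in the o-minimal structure $\mathbb R_{\rm an}$. Let
$$\mathcal A=\{(a,y,c\nabla_yW(a,y)):c\in\mathbb R\}.$$
By definable triviality [vdD, Chapter 9], the pair $(\overline{\mathcal A},\mathcal A)$ is locally a product over an open dense set of values of $a$. For $a^*$ in this set, the fibre of $\overline{\mathcal A}$ is the closure of the fibre of $\mathcal A$. We may therefore assume $a_j=a^*$.

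Put $W^*=W(a^*,\cdot)$. By [Loi], there is a finite stratification, compatible with the critical set of $W^*$, that satisfies Thom's condition. This means that $W^*$ has constant rank on each stratum, and that whenever $y_j\in\mathcal S'$ tend to $y\in\mathcal S$, every limit of the spaces $\ker d(W^*|_{\mathcal S'})_{y_j}$ contains $\ker d(W^*|_{\mathcal S})_y$.

The strata are locally closed, so some subinterval of the curve lies in a single stratum $\mathcal S$. This stratum consists of critical points, so $y'(s)\in\ker d(W^*|_{\mathcal S})$. Pass to a subsequence of the $y_j$ lying in one stratum $\mathcal S'$, along which the kernels converge. Each of these kernels is orthogonal to $\nabla W^*(y_j)$. Taking limits proves the claim. ∎

**Lemma 5.3.** *Let $\mathcal M\subset\mathcal P^*\setminus\{0\}$ be a $U(n)$-invariant submanifold. Every Kähler metric on $M$ is a $C^\infty$ limit of cohomologous Kähler metrics for which*
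$$\mathcal R:U\times_{U(n)}\mathcal M\to\mathbb R,\qquad \mathcal R[u,m]=m(\Phi_u),$$
*is a Morse function.*

*Proof.* Choose a finite-dimensional space $\mathcal E\subset C^\infty(M)$ that realises every 5-jet at every point. Consider the metrics $\omega+i\partial\bar\partial\phi$ for small $\phi\in\mathcal E$. By parametric transversality, it suffices to show that at each point the variations of $d\mathcal R$ with respect to $\phi$ span the cotangent space.

Fix one of these metrics and a point of $M$. Take holomorphic normal coordinates $z$ there, and trivialise the frame bundles by Gram–Schmidt. Vary the potential in a direction with Taylor expansion
$$\phi_{2,2}+2\operatorname{Re}\phi_{3,2}+O(|z|^6),$$
where the subscripts denote bidegrees. The metric and the frames vary by $O(|z|^2)$.

Use the formula $R_{i\bar jk\bar l}=-\partial_k\bar\partial_lg_{i\bar j}+g^{-1}*\partial g*\bar\partial g$. It shows that the variation of $\mathcal R$ at $(z,m)$ is a fixed nonzero multiple of
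$$m\big(\phi_{2,2}+2\operatorname{Re}\partial_z\phi_{3,2}\big)+O(|z|^2),$$
where $\partial_z$ is the holomorphic derivative in the direction $z$. Its derivative at $(0,m)$ along $(v,\dot m)$ is
$$\dot m(\phi_{2,2})+m(2\operatorname{Re}\partial_v\phi_{3,2}).$$
If $(v,\dot m)\ne0$, this is nonzero for some choice of the two polynomials. Indeed $m\ne0$, and for $v\neq0$ the map $\partial_v$ sends bidegree $(3,2)$ onto bidegree $(2,2)$. ∎

### 5.4 Conclusion of the proof

Fix a small $\epsilon_0$ and apply §2 to $L_{\epsilon_0,0}$. Choose a small $a^*$ as in Lemma 5.2. By Proposition 5.1(i), there is $(r,\epsilon)$ near $(1,\epsilon_0)$ such that, for all small $s$, the Lagrangian $rL_{\epsilon,s}$ is the graph of a closed form with harmonic part $a^*$.

By Lemmas 2.1 and 2.2(i) with $t=0$, rigid motions $k_s$ carry these Lagrangians to
$$L^s=L\big(a^*,f_{0,u,a^*}(y(s))\big),$$
where $y(s)$ is a $C^1$ curve of critical points of $W(a^*,\cdot)$. The Lagrangians $rL_{\epsilon,s}$ and $L_{\epsilon_0,0}$ are invariant under $-1$. Uniqueness in Lemma 2.2(i) then shows that $k_s$ commutes with $-1$, so $k_s\in U(n)$.

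Put $m(s)=m_{rL_{\epsilon,s}}$. Then $m_{a^*,y(s)}=k_sm(s)$. By Proposition 5.1(ii), the curve $m(s)$ does not stay in one orbit on any interval about $0$. Invariant polynomials separate the orbits of a compact group. So there are an invariant polynomial $\Pi$ and an open interval $I$, as close to $0$ as we like, on which $(\Pi\circ m)'\ne0$.

Shrink $I$ so that:

- the conclusion of Lemma 5.2 holds on $I$;
- $m(I)$ avoids $0$ and lies in a single orbit-type stratum;
- the image of $m(I)$ in the quotient manifold of that stratum is an embedded arc.

Then $\mathcal M=U(n)\cdot m(I)$ is a submanifold. Its tangent spaces are spanned by the orbit directions and the $s$ direction.

Choose a Kähler metric as in Lemma 5.3. The function $\mathcal R$ has only countably many critical points, and different $s\in I$ give different orbits. So we can choose $s^*\in I$ such that no point $[u,m_{a^*,y(s^*)}]$ is critical for $\mathcal R$. We claim that the model $L^{s^*}$ satisfies Theorem 3.

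Suppose not. Then there are HSLs $\Upsilon_{u_j}(t_jL_j)$ with $t_j\to0$ and $L_j\to L^{s^*}$. Write $L_j=L(a_j,f_j)$ as a graph over $L_{\epsilon_0,0}$. After changing $u_j$ by Lemma 2.2(i), we may assume $f_j\perp K$. Lemma 2.1 then gives critical points $(u_j,y_j)$ of $F_{t_j,a_j}$ with $(a_j,y_j)\to(a^*,y(s^*))$. Pass to a subsequence with $u_j\to u$.

Divide the critical point equations for (5.2) by $t_j^2$ and take limits. At $(u,y(s^*))$ we obtain
$$d_u\big(m_{a^*,y}(\Phi_u)\big)=0,\qquad t_j^{-2}\nabla_yW(a_j,y_j)\longrightarrow-c_0\nabla_y\big(m_{a^*,y}(\Phi_u)\big).$$
By Lemma 5.2, the second limit is orthogonal to $y'(s^*)$. Thus $m_{a^*,y(s)}(\Phi_u)$ is stationary in both $u$ and $s$ at $(u,s^*)$. These directions span the tangent space of $U\times_{U(n)}\mathcal M$. We have found a critical point of $\mathcal R$, contradicting the choice of $s^*$. ∎
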